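\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\title{A short analysis of the independent neighborhoods process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-uniform triangle $T^{(r)}$ consists of $r$ edges through a common $(r-1)$-set, together with the edge formed by their $r$ other vertices. Bohman, Mubayi and Picollelli proved that, for fixed $r\ge3$, the random greedy $T^{(r)}$-free process on $n$ vertices ends with high probability in a hypergraph of independence number $O((n\log n)^{1/r})$. We give a short, self-contained proof. In particular, we do not use the Bennett--Bohman analysis of the random greedy independent set algorithm, on which the original proof rests.
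\end{abstract}

\section{Introduction}

An $r$-graph is a family of $r$-element subsets, called edges, of a vertex set. Its independence number $\alpha$ is the largest size of a set of vertices that contains no edge. The Ramsey number $r(F,K_s^{(r)})$ is the least $n$ such that every $F$-free $r$-graph on $n$ vertices has $\alpha\ge s$. For graphs, the bounds of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{K} give $r(K_3,K_s)=\Theta(s^2/\log s)$, and Bohman~\cite{B} showed that the triangle-free process attains the lower bound. Harris, Hefty, Horn, King and Pfender~\cite{HHHKP} recently gave a short proof of that lower bound, using a different random graph. Our subject is the greedy process itself, for the following hypergraph version of the triangle.

\begin{definition}
Given an $(r-1)$-set $R$ and an $r$-set $a$ disjoint from it, the {\bf triangle} with {\bf spine} $R$ and {\bf base} $a$ is the family consisting of $a$ and the $r$ {\bf pages} $R\cup\{v\}$, $v\in a$. We denote this $r$-graph by $T^{(r)}$.
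\end{definition}

Bohman, Frieze and Mubayi~\cite{BFM} determined $r(T^{(r)},K_s^{(r)})$ up to a power of $\log s$, and Kostochka, Mubayi and Verstra\"ete~\cite{KMV} proved that it is $O(s^r/\log s)$. The matching lower bound comes from the $T^{(r)}$-free process. Starting with no edges on $n$ vertices, this process repeatedly adds a uniformly random new edge among those that complete no triangle, until there are none left. We reprove the theorem of Bohman, Mubayi and Picollelli~\cite{BMP}.

\begin{theorem}\label{main}
Fix $r\ge3$. With high probability, the final $r$-graph of the $T^{(r)}$-free process on $n$ vertices has independence number $O((n\log n)^{1/r})$.
\end{theorem}

Taking $n$ to be a small multiple of $s^r/\log s$ and using the upper bound of~\cite{KMV} gives the same consequence as in~\cite{BMP}.

\begin{corollary}
For fixed $r\ge3$ we have $r(T^{(r)},K_s^{(r)})=\Theta(s^r/\log s)$.
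\end{corollary}

The proof in~\cite{BMP} imports the trajectory of the process, and an estimate for subgraph probabilities, from Bennett and Bohman~\cite{BB}. It then tracks three further families of variables by the differential equations method. Our proof also uses martingales, but needs nothing beyond the inequalities of Doob and Gr\"onwall. There are three simplifications.

\begin{enumerate}
\item We run the process on an accelerating clock, under which a well-spread family of $r$-sets receives edges at a nearly constant rate. One short lemma then bounds the degrees and also puts an edge in every large set. No error functions are needed, and the total number of available edges is never estimated.
\item Inside a large set we pass to $r$ parts, chosen so that \emph{every} possible step has a small effect on their transversals. The argument of~\cite{BMP} uses two parts, and must discard vertices, exclude exceptional steps and alter its variable at a stopping time.
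\item All the error terms in the trajectory are bounded by one weighted count of pairs of triangles in a binomial random $r$-graph. This replaces the set-degree and codegree variables that are followed through the process in~\cite{BB}.
\end{enumerate}

Several ingredients are borrowed. The plan of separating large neighborhoods and then taking a union bound over vertex sets is from~\cite{B,BMP}, and our variables $X_j$ are rescaled versions of the degree variables of~\cite{BB}. Birth times and comparison with a binomial model are standard for greedy processes~\cite{ESW,OT,KOT}. Bounding upper tails by high moments is also standard~\cite{JOR}, and He~\cite{He} combines these two tools in recent work on the $H$-free graph process. The use of Gr\"onwall's inequality in place of error functions goes back to Kurtz~\cite{Ku}; see also~\cite{DN,W}.

Section~\ref{sec:prelim} sets up the clock and states the main estimate for the process. Section~\ref{sec:ind} deduces Theorem~\ref{main} from this estimate and the lemma on well-spread families. Both are proved in Section~\ref{sec:dyn}.

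\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge3$ is fixed and $n$ is large. Implied constants depend only on $r$. In particular they do not involve the constants $\ep$ and $\kappa$ below, which are eventually chosen in terms of $r$. We write $S+x$ and $S-x$ for adding and removing an element. The {\bf neighborhood} of an $(r-1)$-set $R$ in an $r$-graph $G$ is $N(R)=\{v:R+v\in G\}$.

We regard a triangle on $[n]$ as a family of $r+1$ {\bf members}, which need not be edges of the current $r$-graph. Each $r$-set lies in exactly $D=(r+1)\binom{n-r}{r-1}\le 2n^{r-1}$ triangles. We need two more facts.
\begin{itemize}
\item[(T1)] For $1\le i\le r$, any $i$ distinct $r$-sets lie together in $O(n^{r-i})$ triangles.
\item[(T2)] Two distinct triangles share at most $r-1$ members.
\end{itemize}
Indeed, any $i\le r$ members of a triangle cover at least $r+i-1$ of its $2r-1$ vertices, which gives (T1). Any $r$ members thus determine the vertex set. They also determine the spine, because they include two pages, and only pages can share more than one vertex. This gives (T2).

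An $r$-set $e\notin G$ is {\bf open} in a $T^{(r)}$-free $r$-graph $G$ if $G+e$ is $T^{(r)}$-free. Two distinct open sets {\bf conflict} if they lie in a triangle whose other members all belong to $G$. We call such a triangle a {\bf witness}. For open $e$, let $C_e$ consist of $e$ and the open sets that conflict with it. Then $g\in C_e$ if and only if $e\in C_g$, and $e$ stops being open exactly when a member of $C_e$ is added.

Fix $0<\ep\le 1/(16r^2)$, sufficiently small in terms of $r$, and put
\[
L=\ep\log n,\qquad p=(L/D)^{1/r},\qquad \lambda(t)=p\,e^{Lt^r},\qquad \rho=\lambda(1)=pn^{\ep}.
\]
Note that $\lambda'/\lambda=rLt^{r-1}$, and that $\lambda(t)\le\rho\le n^{-1+1/r+2\ep}\le n^{-1/r}$ for $t\le1$.

Give the $r$-sets independent birth times, each exceeding $t$ with probability $\exp(-\int_0^t\lambda)$. Add each $r$-set at its birth if it is open at that moment, and let $G_t$ be the $r$-graph at time $t$. A set that is not open never becomes open, so all open sets are unborn. Hence, given the past, each open set is added at rate $\lambda(t)$. The next edge is therefore uniform among the open sets, and $G_t$ runs through the $T^{(r)}$-free process. The final $r$-graph contains $G_1$, so it suffices to bound $\alpha(G_1)$. From now on $t\in[0,1]$, and we usually omit it from the notation.

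The $r$-graph $\Gamma$ of all sets born by time $1$ contains $G_1$, and contains each $r$-set independently with probability at most $\rho$. Since $n\rho^2\le n^{-1/4}$, we have $n^{2r-2}(n\rho^2)^{8r}=o(1)$. By the union bound, with high probability $\Gamma$, and hence $G_1$, satisfies
\begin{equation}\label{eq:codeg}
|N(R)\cap N(R')|\le 8r\qquad\text{for all distinct $(r-1)$-sets $R,R'$.}
\end{equation}

To motivate the clock, suppose that $G_t$ resembled a random $r$-graph of density $pt$. A proportion $\exp(-D(pt)^r)=e^{-Lt^r}$ of the $r$-sets would be open, and $\lambda$ grows just fast enough to make up for this decay. The rigorous statement is that the rate $\lambda|C_e|$ at which a set stops being open stays close to $\lambda'/\lambda$.

\begin{lemma}\label{lem:rate}
Let $\cR$ be the event that, at all times $t\in[0,1]$,
\begin{equation}\label{eq:rate}
\bigl|\,\lambda|C_e|-rLt^{r-1}\bigr|\le 1/10\qquad\text{for every open $e$.}
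\end{equation}
Then $\cR$ holds with high probability.
\end{lemma}

\section{Independence number: Proof of Theorem~\ref{main}}\label{sec:ind}

We use two further lemmas. The first says that a family of $r$-sets receives about its share of edges, provided that no single step can remove too many of its open sets. For a family $\cF$ and $\beta\ge1$, let $\cB(\cF,\beta)$ be the event that, at all times $t\in[0,1]$,
\begin{equation}\label{eq:spread}
\lambda|C_g\cap\cF|\le\beta/L\qquad\text{for every open $g$.}
\end{equation}

\begin{lemma}\label{lem:family}
Fix a nonempty family $\cF$ of $r$-sets and $\beta\ge1$. Let $\mu=p|\cF|$ and $c=1/(256r)$. The probability that $\cR$ and $\cB(\cF,\beta)$ hold but $|G_1\cap\cF|\notin[\mu/4,2\mu]$ is at most $4e^{-c\mu/\beta}$.
\end{lemma}

The second lemma is deterministic, and finds such a family in every large set. A {\bf transversal} of disjoint sets $V_1,\dots,V_r$ is an $r$-set with one vertex in each.

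\begin{lemma}\label{lem:split}
Let $G$ be an $r$-graph that satisfies \eqref{eq:codeg} and has $|N(R)|\le\ell$ for all $R$. Every set $K$ of $2r\ell$ vertices contains disjoint $\ell$-sets $V_1,\dots,V_r$ with the following property. For each $r$-set $g$, only $O(\ell^{r-3/2})$ transversals $f\ne g$ lie with $g$ in a triangle whose other members all belong to $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell=\lceil\kappa pn\rceil$, where the constant $\kappa\ge2$ satisfies $c\ep\kappa^{r-1}\ge2(r+1)$.

First let $\cF$ be the family of $r$-sets containing a given $(r-1)$-set. Then $\mu=p(n-r+1)=n^{1/r+o(1)}$. Also $\cR$ implies $\cB(\cF,2rL^2)$, because \eqref{eq:rate} gives $\lambda|C_g|\le2rL$. By Lemmas~\ref{lem:rate} and~\ref{lem:family} and the union bound, with high probability every neighborhood in $G_1$ has size at most $2pn\le\ell$.

Next let $\cF$ be the family of transversals of $r$ given disjoint $\ell$-sets. Since $p^rn^{r-1}\ge L/2$,
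\[
c\mu=cp\ell^r\ge c\kappa^{r-1}p^rn^{r-1}\ell\ge(r+1)\ell\log n .
\]
There are at most $n^{r\ell}$ such families. By Lemmas~\ref{lem:rate} and~\ref{lem:family}, with high probability each of them for which $\cB(\cF,1)$ holds contains an edge of $G_1$.

Suppose that both conclusions and \eqref{eq:codeg} hold, and let $K$ be any set of $2r\ell$ vertices. Apply Lemma~\ref{lem:split} to $G_1$ and $K$, and let $\cF$ be the resulting family of transversals. As $G_t\subseteq G_1$, at every time $t\le 1$ and for every open $g$ we have
\[
\lambda|C_g\cap\cF|=O(\rho\,\ell^{r-3/2})\le n^{-1/(2r)+\ep+o(1)}\le 1/L .
\]
So $\cB(\cF,1)$ holds, and $K$ contains an edge. Thus $\alpha(G_1)<2r\ell$, which has order $(n\log n)^{1/r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
List the vertices of $K$ as follows. While some $(r-1)$-set $R$ has more than $\sqrt\ell$ unlisted neighbors in $K$, append all of them, and call them the segment of $R$. Then append the leftover vertices. There are at most $2r\sqrt\ell$ segments. Any $(r-1)$-set has at most $8r$ neighbors in each segment other than its own, and at most $\sqrt\ell$ among the leftover vertices.

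Cut the list into $2r$ consecutive blocks of size $\ell$, and let $V_1,\dots,V_r$ be the odd-numbered blocks. A segment has at most $\ell$ vertices, so it meets at most one $V_i$. Hence, for every $(r-1)$-set $R$,
\begin{equation}\label{eq:light}
|N(R)\cap V_i|=O(\sqrt\ell)\qquad\text{for all but at most one $i$.}
\end{equation}

Now fix $g$, and count the transversals $f$ according to the roles of $f$ and $g$ in the triangle. If both are pages, they share $r-1$ vertices, and there are $O(\ell)$ choices for $f$. Otherwise they share a single vertex $v$, which we fix in one of $r$ ways.

If $f$ is the base, then $f-v\subseteq N(g-v)$. The vertices of $f-v$ lie in $r-1\ge2$ different parts, so \eqref{eq:light} leaves $O(\ell^{r-2}\sqrt\ell)$ choices.

If $g$ is the base, then $f-v$ is the spine. Fix distinct $u,u'\in g-v$, and choose the set $Y$ of all but one vertex of the spine in $O(\ell^{r-2})$ ways. The last vertex lies in $N(Y+u)\cap N(Y+u')$, so by \eqref{eq:codeg} it has at most $8r$ choices.
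\end{proof}

\section{Dynamic Concentration}\label{sec:dyn}

It remains to prove Lemmas~\ref{lem:rate} and~\ref{lem:family}. Both use a standard exponential martingale bound (compare~\cite{DN}), whose proof we include.

Suppose that each open set $g$ carries a real number $\xi_g$, which is determined by $t$ and $G_t$ and is continuous in $t$ while $G_t$ is unchanged. Let $S(t)$ be the sum, over the edges $g$ added by time $t$, of the value of $\xi_g$ just before $g$ was added. Put
\[
M(t)=S(t)-\int_0^t\lambda\sum_g\xi_g\,du ,
\]
where here and below $\sum_g$ runs over the currently open sets.

\begin{lemma}\label{lem:mart}
Let $\sigma\le1$ be a stopping time. Suppose that at all times before $\sigma$ we have $|\xi_g|\le b$ for all open $g$, and $\lambda\sum_g|\xi_g|\le\Lambda$. Then for $0<a\le\Lambda$,
\[
\PP\Bigl[\sup_{t\le\sigma}|M(t)|\ge a\Bigr]\le2\exp\bigl(-a^2/(4b\Lambda)\bigr).
\]
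\end{lemma}

\begin{proof}
Let $\theta=\pm a/(2b\Lambda)$ and $Y(t)=\exp\bigl(\theta S(t)-\int_0^t\lambda\sum_g(e^{\theta\xi_g}-1)\,du\bigr)$. Adding $g$, which happens at rate $\lambda$, multiplies $Y$ by $e^{\theta\xi_g}$, and the integral cancels the resulting drift. So $Y$ stopped at $\sigma$ is a martingale with $Y(0)=1$. Since $e^z-1\le z+z^2$ for $|z|\le1$, we have $Y\ge\exp(\theta M-\theta^2b\Lambda)$ up to time $\sigma$. By Doob's maximal inequality, $\theta M$ reaches $|\theta|a$ by that time with probability at most $\exp(\theta^2b\Lambda-|\theta|a)=\exp(-a^2/(4b\Lambda))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:family}.}

Let $Z$ be $\lambda$ times the number of open sets in $\cF$. This is the rate at which $\cF$ receives edges, and $Z(0)=\mu$. Let $\sigma$ be the infimum of the times at which \eqref{eq:rate} fails, \eqref{eq:spread} fails, or $|Z-\mu|\ge\mu/2$, with $\sigma=1$ if there are none.

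Adding $g$ changes $Z$ by $\xi_g=-\lambda|C_g\cap\cF|$. Conflict is symmetric, so $\sum_g|C_g\cap\cF|=\sum_f|C_f|$, where $f$ runs over the open sets in $\cF$. Therefore
\[
Z(t)-\mu=M(t)+\int_0^t\lambda\sum_f\Bigl(\frac{\lambda'}{\lambda}-\lambda|C_f|\Bigr)du .
\]
Before $\sigma$, the integrand has absolute value at most $Z/10\le\mu/5$. Lemma~\ref{lem:mart} applies with $b=\beta/L$, $\Lambda=4rL\mu$ and $a=\mu/4$. So, except with probability $2e^{-c\mu/\beta}$, we have $|Z-\mu|<\mu/2$ up to and including time $\sigma$. If $\cR$ and $\cB(\cF,\beta)$ also hold, this forces $\sigma=1$.

Apply Lemma~\ref{lem:mart} again, with $\xi_g$ the indicator of $g\in\cF$, and with $b=1$, $\Lambda=2\mu$ and $a=\mu/4$. Except with probability $2e^{-\mu/128}$, the number $|G_\sigma\cap\cF|$ is within $\mu/4$ of $\int_0^\sigma Z\,du$. When $\sigma=1$, this integral lies in $[\mu/2,3\mu/2]$. The lemma follows. \qed

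\subsection{Pairs of triangles.}

Each error term in the proof of Lemma~\ref{lem:rate} will count configurations of the following kind.

\begin{definition}
Let $e,g$ be $r$-sets, possibly equal. An {\bf $(e,g)$-link} is a triple $(T,T',f)$, where $T,T'$ are triangles, $e\in T$, $f\in(T\cap T')\setminus\{e,g\}$, and
\begin{itemize}
\item if $e\ne g$, then $g\in T'$ (we allow $T=T'$);
\item if $e=g$, then $T\ne T'$ and $|T\cap T'|\ge2$.
\end{itemize}
Its {\bf body} is $A=(T\cup T')\setminus\{e,f,g\}$, and its {\bf weight} in an $r$-graph $G$ is $\rho^{1+|A\setminus G|}$.
\end{definition}

Write $W_{e,g}(G)$ for the total weight of the $(e,g)$-links, and put $\delta=n^{-1/(2r)}$.

\begin{lemma}\label{lem:links}
With high probability, $W_{e,g}(G_t)\le\delta$ for all $e,g$ and all $t\le1$.
\end{lemma}

\begin{proof}
Weights increase with $G$, so it suffices to bound $W_{e,g}(\Gamma)$. Let $U$ be any family of $O(1)$ $r$-sets. By (T1), for $1\le i\le r$,
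\[
\sum_{T:\,|T\cap U|=i}\rho^{|T\setminus U|}=O(n^{r-i}\rho^{r+1-i})=O(n^{(1-i)/r+2r\ep}),
\]
and only $O(1)$ triangles are contained in $U$. Thus
\begin{equation}\label{eq:one}
\sum_{T:\,T\cap U\ne\emptyset}\rho^{|T\setminus U|}=O(n^{2r\ep}),\qquad
\sum_{T:\,2\le|T\cap U|\le r}\rho^{|T\setminus U|}=O(n^{-1/r+2r\ep}).
\end{equation}
We claim that if $e,g\in U$, then
\begin{equation}\label{eq:two}
\sum_{(e,g)\text{-links}}\rho^{1+|A\setminus U|}=O(n^{-1/r+4r\ep})=O(\delta^{3/2}).
\end{equation}
To see this we sum over one triangle and then over the other, adding the first triangle to $U$ when applying \eqref{eq:one} to the second. Given $T$, there are $O(1)$ choices for $f$.

If $f\in U$, both triangles meet $U$ and the summand is $\rho\cdot\rho^{|(T\cup T')\setminus U|}$. These links contribute $O(\rho n^{4r\ep})$, which suffices. If $f\notin U$, the summand is $\rho^{|(T\cup T')\setminus U|}$, and there are two cases.
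\begin{itemize}
\item If $|T'\cap U|\ge2$, take $T'$ first. As $f\in T'\setminus U$, the second bound in \eqref{eq:one} applies to $T'$. The first bound applies to $T$, which contains $e$.
\item If $|T'\cap U|\le1$, take $T$ first and use the first bound. The definition of a link gives $T'\ne T$ and $|T'\cap(U\cup T)|\ge2$, and then (T2) gives $|T'\cap(U\cup T)|\le r$. So the second bound applies to $T'$.
\end{itemize}
This proves \eqref{eq:two}.

Let $m=12r^2$. Every family $A$ of $r$-sets has $\EE\rho^{|A\setminus\Gamma|}\le(2\rho)^{|A|}$. Summing over $m$-tuples of links, with bodies $A_1,\dots,A_m$, we get
\[
\EE\,W_{e,g}(\Gamma)^m\le\sum\rho^m(2\rho)^{|A_1\cup\dots\cup A_m|}=O(\delta^{3m/2}).
\]
For the last step, apply \eqref{eq:two} to the $i$th link with $U=\{e,g\}\cup A_1\cup\dots\cup A_{i-1}$, for $i=m,\dots,1$ in turn. By Markov's inequality, $\PP[W_{e,g}(\Gamma)>\delta]=O(\delta^{m/2})=O(n^{-3r})$. There are fewer than $n^{2r}$ pairs $e,g$.
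\end{proof}

\subsection{Proof of Lemma~\ref{lem:rate}.}

For open $e$ and $1\le j\le r$, let $\cT_j(e)$ be the set of triangles containing $e$ in which $j$ of the other members are open and the remaining $r-j$ belong to $G_t$. Put
\[
X_j(e)=\frac{\lambda^j|\cT_j(e)|}{L},\qquad x_j=\binom rj t^{r-j},\qquad \eta(t)=\max_{e\text{ open},\ 1\le j\le r}|X_j(e)-x_j|,
\]
with $\eta=0$ if no set is open. Set $\cT_{r+1}(e)=\emptyset$ and $X_{r+1}=x_{r+1}=0$. Then
\[
\eta(0)=0,\qquad x_j'=(j+1)x_{j+1},\qquad \lambda'/\lambda=Lx_1 .
\]
Let $\sigma$ be the first time at which $\eta\ge1$ or some $W_{e,g}(G_t)$ exceeds $\delta$, with $\sigma=1$ if there is none. In the next three steps we consider a time before $\sigma$, so that every $X_j(e)$ is $O(1)$. Recall that $\lambda\le\rho\le\delta$.

\medskip\noindent{\bf Step 1: conflicts.}
Let $f$ be open. The triangles in $\cT_1(f)$ are exactly the witnesses for the conflicts of $f$. Two distinct witnesses $T,T'$ for the same conflict, between $f$ and $h$, form an $(f,f)$-link $(T,T',h)$ of weight $\rho$. Hence
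\begin{equation}\label{eq:C}
\lambda|C_f|=\lambda|\cT_1(f)|+O(\delta)=Lx_1+O(L\eta+\delta).
\end{equation}
Similarly, if $h$ conflicts with two distinct open sets $f,f'$, then the two witnesses and $h$ form an $(f,f')$-link of weight $\rho$. Hence
\begin{equation}\label{eq:CC}
\lambda|C_f\cap C_{f'}|=O(\delta).
\end{equation}

\medskip\noindent{\bf Step 2: drift.}
Fix $e$ and $j$. If $e$ is open and $g\notin C_e$ is open, let $\xi_g$ be the change in $X_j(e)$ caused by adding $g$. Otherwise let $\xi_g=0$. While $e$ remains open, every added edge lies outside $C_e$, so
\begin{equation}\label{eq:X}
X_j(e)(t)=x_j(0)+M(t)+\int_0^t\Bigl(jLx_1X_j(e)+\lambda\sum_g\xi_g\Bigr)du .
\end{equation}

A triangle in $\cT_j(e)$ with open members $e,f_1,\dots,f_j$ leaves $\cT_j(e)$ exactly when a set in $C_{f_1}\cup\dots\cup C_{f_j}$ is added. By \eqref{eq:C} and \eqref{eq:CC}, such sets outside $C_e$ are added at total rate $jLx_1+O(L\eta+\delta)$.

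A triangle $T$ can enter $\cT_j(e)$ only from $\cT_{j+1}(e)$, through the addition of one of its $j+1$ open members other than $e$. If no two open members of $T$ conflict, then each of these $j+1$ sets lies outside $C_e$ and does move $T$ into $\cT_j(e)$. Suppose instead that two open members $f,f'$ conflict, where $f\ne e$, and let $T'$ be a witness. Then $T'\ne T$, since $T$ has at least three open members. So $(T,T',f)$ is an $(e,e)$-link of weight $\rho^{j+1}$, and there are at most $\delta/\rho^{j+1}$ such triangles $T$.

Combining gains and losses,
\[
\lambda\sum_g\xi_g=(j+1)X_{j+1}(e)-jLx_1X_j(e)+O(L\eta+\delta),\qquad \lambda\sum_g|\xi_g|=O(L).
\]
The terms $jLx_1X_j(e)$ cancel in \eqref{eq:X}, and the integrand there is $x_j'+O(L\eta+\delta)$.

\medskip\noindent{\bf Step 3: jumps.}
Suppose that adding $g\notin C_e$ makes $T$ enter or leave $\cT_j(e)$. If $g\in T$, then $T$ has an open member $f\ne e,g$, as otherwise $e$ and $g$ would conflict; in this case let $T'=T$. If $g\notin T$, then some open member $f\ne e$ of $T$ conflicts with $g$; in this case let $T'$ be a witness. Either way, $(T,T',f)$ is an $(e,g)$-link whose body has at most $j-1$ members outside the current $r$-graph. Its weight is at least $\rho^j\ge\lambda^j$. Therefore $|\xi_g|\le W_{e,g}(G_t)\le\delta$.

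\medskip
Now apply Lemma~\ref{lem:mart} with $b=\delta$, $\Lambda=O(L)$ and $a=\delta^{1/3}$. The failure probability is $2\exp(-\Omega(\delta^{-1/3}/L))$, so with high probability $|M|<\delta^{1/3}$ on $[0,\sigma]$ for all $e$ and $j$ at once. In that case \eqref{eq:X} gives
\[
\eta(t)\le2\delta^{1/3}+c_0L\int_0^t\eta(u)\,du\qquad(t\le\sigma),
\]
where $c_0$ depends only on $r$. By Gr\"onwall's inequality,
\[
\eta(t)\le2\delta^{1/3}e^{c_0L}=2\delta^{1/3}n^{c_0\ep}\le\delta^{1/4}\qquad(t\le\sigma),
\]
provided that $\ep$ is small enough in terms of $r$. Together with Lemma~\ref{lem:links}, this shows that with high probability neither stopping condition occurs in $[0,1]$. Then \eqref{eq:C} holds throughout $[0,1]$ with error $O(L\delta^{1/4})=o(1)$, which gives \eqref{eq:rate}. \qed

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, {\em J. Combin. Theory Ser. A} {\bf 29} (1980) 354--360.

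\bibitem{BB} P. Bennett and T. Bohman, A note on the random greedy independent set algorithm, {\em Random Structures Algorithms} {\bf 49} (2016) 479--502.

\bibitem{B} T. Bohman, The triangle-free process, {\em Adv. Math.} {\bf 221} (2009) 1653--1677.

\bibitem{BFM} T. Bohman, A. Frieze and D. Mubayi, Coloring $H$-free hypergraphs, {\em Random Structures Algorithms} {\bf 36} (2010) 11--25.

\bibitem{BMP} T. Bohman, D. Mubayi and M. Picollelli, The independent neighborhoods process, arXiv:1407.7192.

\bibitem{DN} R. W. R. Darling and J. R. Norris, Differential equation approximations for Markov chains, {\em Probab. Surv.} {\bf 5} (2008) 37--79.

\bibitem{ESW} P. Erd\H{o}s, S. Suen and P. Winkler, On the size of a random maximal graph, {\em Random Structures Algorithms} {\bf 6} (1995) 309--318.

\bibitem{HHHKP} S. Harris, Z. Hefty, P. Horn, D. King and F. Pfender, A short proof that $R(3,k)=\Theta(k^2/\log k)$, arXiv:2609.01782.

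\bibitem{He} C. He, The maximum degree of $H$-free process, arXiv:2612.09053.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, {\em Israel J. Math.} {\bf 142} (2004) 61--92.

\bibitem{K} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, {\em Random Structures Algorithms} {\bf 7} (1995) 173--207.

\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete, On independent sets in hypergraphs, {\em Random Structures Algorithms} {\bf 44} (2014) 224--239.

\bibitem{KOT} D. K\"uhn, D. Osthus and A. Taylor, On the random greedy $F$-free hypergraph process, arXiv:1502.00486.

\bibitem{Ku} T. G. Kurtz, Solutions of ordinary differential equations as limits of pure jump Markov processes, {\em J. Appl. Probab.} {\bf 7} (1970) 49--58.

\bibitem{OT} D. Osthus and A. Taraz, Random maximal $H$-free graphs, {\em Random Structures Algorithms} {\bf 18} (2001) 61--82.

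\bibitem{W} L. Warnke, On Wormald's differential equation method, arXiv:1905.08928.

\end{thebibliography}

\end{document}
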